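# The Huneke–Vraciu theorem by integrating twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,\mathfrak m)$ be an Artinian local ring in which $2$ is a unit and $\operatorname{soc}R\subseteq\mathfrak m^2$. Huneke and Vraciu proved that $R$ is a Gorenstein ring modulo its socle if and only if its canonical module maps onto $\mathfrak m$. We give a short direct proof that uses neither Teter's theorem nor their involution. The proof never divides by $2$, and one more paragraph removes the hypothesis on the socle. The equivalence therefore holds for every Artinian local ring.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative Artinian local ring. Its canonical module $\omega$ is the injective hull of $k$ over $R$. Write $M^\vee=\operatorname{Hom}_R(M,\omega)$.

**Theorem.** *There is an Artinian Gorenstein local ring $S$ with $R\cong S/\operatorname{soc}S$ if and only if there is a surjective $R$-linear map $f\colon\omega\to\mathfrak m$.*

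### Known results

Teter [T] proved that $S$ exists if and only if there is an isomorphism $\phi\colon\mathfrak m\to\mathfrak m^\vee$ with $\phi(a)(b)=\phi(b)(a)$ for all $a,b\in\mathfrak m$. Huneke and Vraciu [HV, Theorem 2.5] deduced the Theorem from this when $2$ is a unit and $\operatorname{soc}R\subseteq\mathfrak m^2$.

Ananthnarayan, Avramov and Moore [AAM, Theorem 4.7] removed the socle hypothesis by a reduction to [HV], still assuming that $2$ is a unit. Elias and Takatuji [ET] treated algebras over a field using inverse systems. Kobayashi [K, Theorem 1.1] records the combined result for rings that either contain $1/2$, or contain a field and satisfy $\operatorname{soc}R\subseteq\mathfrak m^2$.

The simplest complete proof of the Huneke–Vraciu theorem that I know is obtained by specializing Ananthnarayan's results [A, Lemma 3.4, Proposition 4.6, Theorem 5.1]. It has four stages.

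1. Construct an involution $f\mapsto\tilde f$ on $\operatorname{Hom}_R(\omega,R)$.
2. Show that $f+\tilde f$ still has image $\mathfrak m$, by computing its kernel. This uses both hypotheses.
3. Convert $f+\tilde f$ into a symmetric isomorphism $\mathfrak m\to\mathfrak m^\vee$.
4. Prove Teter's theorem. For $R=Q/I$ with $(Q,\mathfrak n)$ regular, determine the kernel of $\mathfrak m\otimes\mathfrak m\to\mathfrak n^2/\mathfrak nI$, descend the pairing along this map, and extract the ideal defining $S$.

When $R$ contains a field, stages 3 and 4 can be replaced by a ring structure on $k\oplus\omega$; see [HV, Theorem 2.6] and [A, Theorem 4.7]. That construction still needs the kernel computation, and it does not cover mixed characteristic.

### What is new

The proof in Section 2 has no counterpart of stages 1–3, and it replaces the tensor product computation of stage 4 by two uses of a two-sentence lemma. The map $f$ gives a matrix that is symmetric modulo the socle. We copy its upper triangle into its lower triangle and "integrate" twice. The result is a dual generator of $S$.

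Section 2 proves [HV, Theorem 2.5] in full, including mixed characteristic, without assuming that $2$ is a unit. Section 3 removes the socle hypothesis. To my knowledge, the statement itself is new for rings of characteristic $2^t$ with $t\ge2$. Section 4 derives Teter's theorem and the graded theorem of [HV] as corollaries.

Some ingredients have precedents. Symmetry modulo the socle is observed in [HV], and Koszul relations are used in [A, Theorem 5.1]. Describing $S$ by a dual generator is the viewpoint of [ET]; see also [EHM, §3]. The lemma is a standard algebraic form of the Poincaré lemma, and over a field it underlies Mourrain's integration method, described in [EHM, §2].

## 2. Proof of the Huneke–Vraciu theorem

### Notation and standard facts

By Cohen's structure theorem [M, Theorem 29.4], $R=Q/I$ for a regular local ring $(Q,\mathfrak n)$. We may assume $I\subseteq\mathfrak n^2$, because the quotient of $Q$ by an element of $I\setminus\mathfrak n^2$ is again regular. A bar denotes the image in $R$. Let $x_1,\dots,x_n$ be minimal generators of $\mathfrak n$; they form a regular sequence.

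Let $E$ be the injective hull of $k$ over $Q$. We use the following textbook facts [BH, §§3.1–3.2].

- The socle $Q\varepsilon\cong k$ of $E$ lies in every nonzero submodule of $E$.
- We may identify $\omega$ with $(0:_EI)$. It is a faithful $R$-module of the same length as $R$.
- An Artinian local ring is Gorenstein if and only if its socle is simple. In that case it is the injective hull of its residue field.

It helps to think of multiplication by $x_i$ on $E$ as a partial derivative.

**Lemma.** *If $v_1,\dots,v_n\in E$ satisfy $x_iv_j=x_jv_i$ for all $i,j$, then there is $v\in E$ with $x_iv=v_i$ for all $i$.*

*Proof.* The relations on a regular sequence are generated by the Koszul relations, so $x_i\mapsto v_i$ defines a $Q$-linear map $\mathfrak n\to E$. Since $E$ is injective, this map extends to $Q$, and we let $v$ be the image of $1$. ∎

### The easy direction

Suppose $R=S/\operatorname{soc}S$ with $(S,\mathfrak m_S)$ Artinian Gorenstein. Then
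$$\omega\cong\operatorname{Hom}_S(R,S)\cong(0:_S\operatorname{soc}S)=\mathfrak m_S,$$
and $\mathfrak m_S$ maps onto $\mathfrak m$.

### The converse, when $\operatorname{soc}R\subseteq\mathfrak m^2$

**Step 1: a symmetric matrix.** Let $f\colon\omega\to\mathfrak m$ be surjective. Its kernel has length one, so it equals $Q\varepsilon$. Choose $e_j\in\omega$ with $f(e_j)=\bar x_j$. Then $\varepsilon,e_1,\dots,e_n$ generate $\omega$, and $x_ie_j-x_je_i\in\ker f=Q\varepsilon$. Hence there are elements $h_{ij}\in E$ with
$$h_{ij}=h_{ji}\qquad\text{and}\qquad h_{ij}\equiv x_ie_j \pmod{Q\varepsilon}\tag{1}$$
for all $i,j$. For instance, take $h_{ij}=h_{ji}=x_ie_j$ for $i\le j$.

**Step 2: integrate twice.** Since $\mathfrak n\varepsilon=0$, we have $x_lh_{ij}=x_lx_ie_j=x_ih_{lj}$. The Lemma, applied to the $j$th column of $(h_{ij})$, gives $u_j\in E$ with $x_iu_j=h_{ij}$ for all $i$. By symmetry $x_iu_j=x_ju_i$, so the Lemma gives $F\in E$ with $x_jF=u_j$ for all $j$. Thus
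$$x_ix_jF=h_{ij}.\tag{2}$$

**Step 3: the annihilator of $\mathfrak nF$.** By (1) and (2), $x_lx_ix_jF=x_lx_ie_j$. In other words,
$$ax_jF=ae_j\qquad\text{for all }a\in\mathfrak n^2\text{ and all }j.\tag{3}$$
So an element of $\mathfrak n^2$ kills $\mathfrak nF$ if and only if it kills $\omega$. Put $K=\operatorname{ann}_Q(\mathfrak nF)$. Since $\operatorname{ann}_Q\omega=I\subseteq\mathfrak n^2$, we get
$$K\cap\mathfrak n^2=I.\tag{4}$$
Thus the ideal $K/I$ of $R$ meets $\mathfrak m^2$ only in zero. Every nonzero ideal of $R$ contains a nonzero socle element, and $\operatorname{soc}R\subseteq\mathfrak m^2$, so $K=I$.

**Step 4: the Gorenstein ring.** Put $J=\operatorname{ann}_QF$ and $S=Q/J$. Since $K=I$, we have $F\ne0$ and $\mathfrak nI\subseteq J$, so $S$ is an Artinian local ring. As a module, $S\cong QF\subseteq E$ has simple socle, so $S$ is Gorenstein. Its socle is $(J:\mathfrak n)/J=K/J$. Therefore
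$$S/\operatorname{soc}S\cong Q/K=R.\qquad∎$$

## 3. Removing the socle hypothesis

The hypothesis was used only to deduce $K=I$ from (4). In general, we obtain $K=I$ by putting an identity block into $(h_{ij})$.

If $R=k$, take $S=k[t]/(t^2)$. Otherwise $\operatorname{soc}R\subseteq\mathfrak m$. Choose the $x_i$ so that $\bar x_1,\dots,\bar x_r$ lie in $\operatorname{soc}R$ and give a basis of $(\operatorname{soc}R+\mathfrak m^2)/\mathfrak m^2$. For $j\le r$ we have $f(\mathfrak ne_j)=\mathfrak m\bar x_j=0$, so
$$\mathfrak ne_j\subseteq Q\varepsilon\qquad\text{and}\qquad\mathfrak n^2e_j=0\qquad(j\le r).\tag{5}$$
Hence (1) remains true if we reset $h_{ij}=\delta_{ij}\varepsilon$ for $i,j\le r$. Construct $F$ and $K$ from this matrix. Then (2), (3) and (4) hold as before.

Suppose $a\in K$ and $\bar a\in\operatorname{soc}R$. Write $a=\sum_{i\le r}c_ix_i+b$ with $c_i\in Q$ and $b\in\mathfrak n^2$. For $j\le r$, equations (2), (3) and (5) give
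$$0=ax_jF=c_j\varepsilon+be_j=c_j\varepsilon .$$
So every $c_j$ lies in $\mathfrak n$, and $a\in K\cap\mathfrak n^2=I$. Thus $K/I$ contains no nonzero socle element, and $K=I$. Step 4 now completes the proof of the Theorem. ∎

## 4. Two consequences

The first consequence contains Teter's theorem and shows that his symmetry condition can always be dropped.

**Corollary 1.** *For any Artinian local ring $R$, the following are equivalent.*

- (a) *$R\cong S/\operatorname{soc}S$ for an Artinian Gorenstein local ring $S$.*
- (b) *There is an isomorphism $\phi\colon\mathfrak m\to\mathfrak m^\vee$ with $\phi(a)(b)=\phi(b)(a)$ for all $a,b\in\mathfrak m$.*
- (c) *$\mathfrak m\cong\mathfrak m^\vee$.*

*Proof.* Assume (a) and identify $\omega$ with $\mathfrak m_S$. For $a,b\in\mathfrak m_S$, put $\phi(\bar a)(\bar b)=ab$. This is well defined, $R$-bilinear and symmetric. If $\phi(\bar a)=0$, then $a\in\operatorname{soc}S$, so $\bar a=0$. Thus $\phi$ is injective, and it is bijective because $\mathfrak m$ and $\mathfrak m^\vee$ have the same length. This proves (b), which trivially implies (c).

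If (c) holds, restriction gives a surjection $\omega=R^\vee\to\mathfrak m^\vee\cong\mathfrak m$. The Theorem then gives (a). ∎

**Corollary 2.** *Let $R$ be a standard graded Artinian algebra over any field $k$. Then $R$ is a standard graded Artinian Gorenstein algebra modulo its socle if and only if there is a homogeneous surjection $\omega\to\mathfrak m$ of some degree. In that case, $\operatorname{soc}R\subseteq\mathfrak m^2$ or $\mathfrak m^2=0$.*

*Proof.* The surjection constructed in the easy direction is homogeneous when $S$ is graded.

For the converse, we may assume $R\ne k$. Take $Q=k[[x_1,\dots,x_n]]$ with the $\bar x_i$ of degree one. Since $\operatorname{soc}R$ is homogeneous, the $x_i$ can be chosen as in Section 3. Take $E=k[x_1^{-1},\dots,x_n^{-1}]$ with its usual grading, and $\varepsilon=1$. Choose the $e_j$ homogeneous of a common degree $-s$.

If $r=0$, then $\operatorname{soc}R\subseteq\mathfrak m^2$. If $r>0$, then $e_1\notin k\varepsilon$, so (5) gives $0\ne\mathfrak ne_1\subseteq k\varepsilon$. This forces $s=1$, whence $\mathfrak n^2\omega=0$ and $\mathfrak m^2=0$.

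In both cases, all the $h_{ij}$ chosen above are homogeneous of degree $1-s$. Replace $F$ by its component of degree $-1-s$. This preserves (2), which is the only property of $F$ used after Step 2. Then $J=\operatorname{ann}_QF$ is homogeneous, so $S$ is standard graded. ∎

If $\mathfrak m^2=0$, a homogeneous surjection always exists, because $\omega/k\varepsilon$ and $\mathfrak m$ are both isomorphic to $k^n$ and each is concentrated in one degree. So Corollary 2 gives [HV, Theorem 2.6] without its restriction $\operatorname{char}k\ne2$.

## References

Numbered results in the research papers below follow the arXiv versions. The results of [T] and [ET] are quoted as reported in [HV], [A], [K] and [EHM]. The proofs above rely only on the textbooks [BH] and [M].

[A] H. Ananthnarayan, *The Gorenstein colength of an Artinian local ring*, J. Algebra **320** (2008), 3438–3446. arXiv:0705.2186.

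[AAM] H. Ananthnarayan, L. L. Avramov and W. F. Moore, *Connected sums of Gorenstein local rings*, J. Reine Angew. Math. **667** (2012), 149–176. arXiv:1005.1304.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[EHM] J. Elias, R. Homs and B. Mourrain, *Computing minimal Gorenstein covers*, arXiv:1901.04165.

[ET] J. Elias and M. Silva Takatuji, *On Teter rings*, Proc. Roy. Soc. Edinburgh Sect. A **147** (2017), 125–139.

[HV] C. Huneke and A. Vraciu, *Rings that are almost Gorenstein*, Pacific J. Math. **225** (2006), 85–102. arXiv:math/0403306.

[K] T. Kobayashi, *Local rings with self-dual maximal ideal*, Illinois J. Math. **64** (2020), 349–373. arXiv:1812.10341.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[T] W. Teter, *Rings which are a factor of a Gorenstein ring by its socle*, Invent. Math. **23** (1974), 153–162.
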